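\documentclass[final,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{\boldsymbol{\lambda}}
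\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\defeq}{\triangleq}

\begin{document}
\title{A Short Proof of the Goodness of Product Construction Lattices and of
Multistage Compute-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the two main theorems stated by Huang, Narayanan, and
Tunali for the product construction of lattices, also known as Construction
$\pi_A$. The first says that the construction contains lattices that are
simultaneously good for quantization and Poltyrev-good under multistage
decoding. The second says that nested codes from the construction achieve the
Nazer--Gastpar computation rate under multistage decoding. The quantization
part of the original proof was later found to be in error. Here no random
quantizer is analyzed. Instead, a lattice that is decodable near the Poltyrev
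limit and has a short period in every coordinate is shown to be a good
quantizer automatically. One random coding lemma then supplies both the coarse
and the fine lattice. The argument treats the integers, the Gaussian integers,
and the Eisenstein integers together, and it allows fields of size
$O(\log\log N)$ in dimension $N$.
\end{abstract}

\section{Introduction}

In compute-and-forward, a relay decodes an integer combination of the lattice
codewords that interfere at its antenna. Nazer and Gastpar \cite{NG11} derived
achievable rates for this strategy from the nested lattice codes of Erez and
Zamir \cite{EZ04}, which are built on a linear code over one large prime field.
To avoid the large field, Huang, Narayanan, and Tunali \cite{HNT14} combined $L$
codes over small fields through the Chinese remainder theorem. The codes of such
a \emph{product construction} lattice can be decoded one after another. Two main
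theorems are stated in \cite{HNT14}: some of these lattices are both good for
mean-squared error (MSE) quantization and Poltyrev-good under multistage
decoding, and multistage decoding of nested pairs of them achieves the rates of
\cite{NG11}.

The argument in \cite{HNT14} has four parts. Poltyrev-goodness is derived along
the lines of Forney, Trott, and Chung \cite{FTC00}, using the coding theorem for
regular channels \cite{DP82}. Goodness for quantization is argued by adapting the
second moment method of Ordentlich and Erez \cite{OE16}. The two sets of
parameters are then reconciled, and finally the noise at the relay is
approximated by a Gaussian. The second part meets an obstacle when $L>1$:
distinct messages that agree at one level have dependent codewords. Indeed, the
journal version \cite{HN17} acknowledges an error in the quantization proof,
pointed out by Ordentlich. It retains only goodness for channel coding, and its
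nested codes lose $1.53$~dB with hypercube shaping. We know of no complete proof
of the two theorems for several levels. For other ensembles, short proofs of
goodness for quantization are given in \cite{OE16} and \cite{Ord25}. Among
multilevel lattices, polar lattices can be designed for quantization
\cite{LLLB24}, and simultaneous goodness is obtained in \cite{LYLLB25} by
chaining codes designed separately for the two tasks.

In this paper, both theorems are deduced from two lemmas. The first enlarges a
given product construction lattice, by a union bound at each level, to one that
is decodable near the Poltyrev limit. The second is deterministic. If a lattice
is decodable near the Poltyrev limit, then the balls of noise radius around its
points cover a fraction $e^{-o(N)}$ of space. If the lattice also has a short
period in each coordinate, then the squared distance to it is so concentrated
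that its mean cannot be much larger than the squared noise radius. Thus a good
channel lattice is already a good quantizer, and there is neither a second
ensemble to analyze nor a second set of parameters to reconcile. The Chinese
remainder theorem, Poisson summation, and McDiarmid's inequality are the only
results quoted, apart from elementary probability.

Several ideas are borrowed. The division of the rate among the levels is the
chain rule of multilevel coding \cite{WFH99} in the aliased Gaussian form of
\cite{FTC00}, and the union bound is the usual one for random linear hashing
\cite{Csi82}. Turning a subexponential probability into typical behavior is the
principle of the blowing-up lemma \cite{AGK76}, \cite{Mar86}. The use of a
channel code as a source code was studied by Gupta and Verd\'u \cite{GV11}, and
the norm of a uniform point of the Voronoi region is the central object of
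\cite{Ord25}. The dithered transmission scheme, the construction of the fine
lattice on top of the coarse one, and the domination of the equivalent noise by a
Gaussian come from \cite{EZ04} and \cite{NG11}. What we add is
Lemma~\ref{lem:quant} and the way it is combined with these ideas.

\subsection{Organization}
Section~\ref{sec:problem} describes the network and Section~\ref{sec:prelim}
collects definitions. Section~\ref{sec:product} defines the multistage decoder
and states the goodness theorem and the two lemmas, all of which are proved in
the Appendix. Section~\ref{sec:CF} states and proves the compute-and-forward
theorem, and Section~\ref{sec:conclude} contains closing comments.

\subsection{Notations}
The ring $\cR$ is $\ZZ$, the Gaussian integers $\ZZ[i]$, or the Eisenstein
integers $\ZZ[\omega]$. We put $(\KK,d)=(\mathbb{R},1)$ in the first case and
$(\KK,d)=(\mathbb{C},2)$ in the other two. The real dimension of $\KK^N$ is
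$\nu\defeq dN$. The random vector $\sZ_s\in\KK^N$ has independent centered
Gaussian real coordinates of variance $s^2$, and its density is
\[
 g_s(\bz)\defeq(2\pi s^2)^{-\nu/2}\exp\bigl(-\|\bz\|^2/2s^2\bigr).
\]
The same symbol $g_s$ is used when $N=1$. Logarithms are natural, rates are in
nats, and $\log^+x\defeq\max\{0,\log x\}$.

\section{Problem Statement}\label{sec:problem}
There are $K$ sources. Source $k$ transmits $\bx_k\in\KK^N$ subject to
$\|\bx_k\|^2\le NP$, and relay $m$ observes
\begin{equation}
 \by_m=\sum_{k=1}^K h_{mk}\bx_k+\bz_m ,
\end{equation}
where $h_{mk}\in\KK$ and the entries of $\bz_m$ are i.i.d.\ $\mathcal{N}(0,1)$
if $d=1$ and $\mathcal{CN}(0,1)$ if $d=2$. Write
$\bh_m=[h_{m1},\ldots,h_{mK}]^T$.

Let $\phi_1,\ldots,\phi_L$ be pairwise relatively prime primes of $\cR$, and let
$\FF_l\defeq\cR/\phi_l\cR$, a field whose size we call $p_l$. The message of
source $k$ consists of sub-messages $\bw_k^l\in\FF_l^{N_l}$, $1\le l\le L$, so
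that the rate is $\frac1N\sum_lN_l\log p_l$. For a nonzero $\ba_m\in\cR^K$,
relay $m$ must recover
\begin{equation}\label{eq:functions}
 \bu_m^l\defeq\sum_{k=1}^K(a_{mk}\bmod\phi_l)\,\bw_k^l\ \in\FF_l^{N_l},
 \qquad 1\le l\le L .
\end{equation}

\begin{define}[Computation rate]
A rate $R$ is achievable at relay $m$ if there is a sequence of codes, of rates
at least $R-o(1)$, for which the probability of an error in
$(\bu_m^1,\ldots,\bu_m^L)$ tends to zero.
\end{define}

The rate to be reached is that of \cite{NG11},
\begin{equation}\label{eq:NG}
 R(\bh,\ba)\defeq\frac d2\log^+\Bigl(\Bigl(\|\ba\|^2-
 \frac{P|\bh^*\ba|^2}{1+P\|\bh\|^2}\Bigr)^{-1}\Bigr).
\end{equation}
Completing the square shows that, for $\alpha=P\bh^*\ba/(1+P\|\bh\|^2)$,
\begin{equation}\label{eq:mmse}
 |\alpha|^2/P+\|\alpha\bh-\ba\|^2=e^{-2R(\bh,\ba)/d}
 \qquad\text{whenever }R(\bh,\ba)>0 .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

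\subsection{Lattices}
For a lattice $\Lambda\subset\KK^N$ of full rank, $\cV_\Lambda$ is the Voronoi
region of the origin and $\Vol(\Lambda)$ is its volume. We write
$\bx\bmod\Lambda$ for the point of $\cV_\Lambda$ congruent to $\bx$. If $\sU$ is
uniform on $\cV_\Lambda$, the second moment and the normalized second moment are
\[
 \sigma^2(\Lambda)\defeq\frac1\nu\EE\|\sU\|^2,\qquad
 G(\Lambda)\defeq\frac{\sigma^2(\Lambda)}{\Vol(\Lambda)^{2/\nu}} .
\]
A Gaussian has the largest entropy for a given second moment, so
$2\pi eG(\Lambda)\ge1$.

\begin{define}[Goodness for MSE quantization]
A sequence of lattices is good for MSE quantization if $2\pi eG(\Lambda)\to1$.
\end{define}

\begin{define}[Poltyrev-goodness]
A sequence of lattices is Poltyrev-good under a given decoding method if the
following holds for every fixed $\mu>1$. With
$\eta^2=\Vol(\Lambda)^{2/\nu}/(2\pi e\mu)$, the probability of failing to
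recover $\bx\in\Lambda$ from $\bx+\sZ_\eta$ tends to zero uniformly in $\bx$.
\end{define}

\subsection{Algebra}
Put $q\defeq\phi_1\cdots\phi_L$. Then $\prod_lp_l=|q|^d$, and hence
$L\le d\log_2|q|$. By the Chinese remainder theorem, reduction modulo the primes
gives an isomorphism of $\cR$-modules
\begin{equation}\label{eq:crt}
 \cR^N/q\cR^N\cong\FF_1^N\times\cdots\times\FF_L^N .
\end{equation}
We let $\cM(\bc^1,\ldots,\bc^L)$ be a point of $\cR^N$ with residues
$\bc^1,\ldots,\bc^L$. As a real lattice, each of the three rings has minimum
distance $1$ and covering radius less than $1$, and its dual lattice $\cR^\vee$
has minimum distance at least $1$. Its volume is denoted by $V_0$.

\subsection{Concentration}
We use McDiarmid's inequality \cite{McD89} in the following form. Let
$\sX=(\sX_1,\ldots,\sX_N)$ have independent components, and let $F$ be a
measurable real function that changes by at most $c$ when one argument is
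changed. Then, for $\tau\ge0$,
\begin{equation}\label{eq:mcd}
 \Pp\bigl(F(\sX)\ge\EE F(\sX)+\tau\bigr)\le\exp\bigl(-2\tau^2/(Nc^2)\bigr).
\end{equation}
Applied to $-F$, this bounds the lower tail as well.

\section{Product Construction of Lattices}\label{sec:product}
Given linear codes $C^l\subseteq\FF_l^N$, the product construction of
\cite{HNT14} is
\begin{equation}
 \Lambda(C^1,\ldots,C^L)\defeq\cM(C^1,\ldots,C^L)+q\cR^N
 =\{\bx\in\cR^N:\bx\bmod\phi_l\in C^l\text{ for all }l\}.
\end{equation}

\subsection{Multistage Decoding}\label{sec:decoder}
Consider $\Lambda=\Lambda(C^1,\ldots,C^L)$ and a sublattice
$\Gamma=\Lambda(D^1,\ldots,D^L)$ with $D^l\subseteq C^l$. We describe the decoder
that recovers $\bx\in\Lambda$ modulo $\Gamma$ from $\by=\bx+\bz$, for a design
variance $s^2$. For $0\le l\le L$, let
\begin{equation}
 \Gamma_l\defeq\{\bx\in\cR^N:\bx\bmod\phi_j\in D^j\text{ for }j\le l\},\qquad
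 f_l(\bz)\defeq\sum_{\bl\in\Gamma_l}g_s(\bz+\bl).
\end{equation}
Thus $\Gamma_0=\cR^N$, $\Gamma_L=\Gamma$, and $f_l$ is the density of the noise
modulo $\Gamma_l$. Stage $l$ uses the earlier decisions and outputs
\begin{equation}\label{eq:stage}
 \hat\bc^l\defeq\arg\max_{\bc\in C^l}
 f_l\bigl(\by-\cM(\hat\bc^1,\ldots,\hat\bc^{l-1},\bc,\mathbf0,\ldots,\mathbf0)\bigr),
\end{equation}
with ties broken by a fixed rule. This is maximum likelihood decoding of $C^l$
modulo $D^l$, with the later levels regarded as uncoded. When all
$D^l=\{\mathbf0\}$, we have $\Gamma_l=\phi_1\cdots\phi_l\cR^N$, the metric $f_l$
is a product over the $N$ symbols, and \eqref{eq:stage} is the ordinary
multistage decoder of \cite{FTC00} and \cite{HNT14}. In that case a final
rounding, coordinate by coordinate, selects the point of the decoded coset of
$q\cR^N$ nearest to $\by$.

By \eqref{eq:crt}, reduction modulo $\phi_l$ identifies $\Gamma_{l-1}/\Gamma_l$
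with $\FF_l^N/D^l$. Hence $f_l(\bz+\bxi)$ is well defined for
$\bxi\in\FF_l^N/D^l$, and
\begin{equation}\label{eq:split}
 f_{l-1}(\bz)=\sum_{\bxi\in\FF_l^N/D^l}f_l(\bz+\bxi).
\end{equation}
Suppose that each stage $j<l$ is correct modulo $D^j$. Then
$\bx-\cM(\hat\bc^1,\ldots,\hat\bc^{l-1},\bc,\mathbf0,\ldots,\mathbf0)$ lies in
$\Gamma_{l-1}$, and the metric of $\bc$ in \eqref{eq:stage} equals
$f_l(\bz+\bxi)$, where $\bxi\in C^l/D^l$ is the class of
$(\bx\bmod\phi_l)-\bc$. So, whatever $\bx\in\Lambda$ is sent, all stages are
correct if $\bz$ belongs to
\begin{equation}\label{eq:S}
 \cS\defeq\{\bz:f_l(\bz+\bxi)<f_l(\bz)\text{ for all }l\ge1
 \text{ and all nonzero }\bxi\in C^l/D^l\}.
\end{equation}

\subsection{Goodness of the Construction}
The primes, their number, and their order may depend on $N$ in any way, provided
that
\begin{equation}\label{eq:q}
 |q|\ge\log^2N\qquad\text{and}\qquad\log|q|=N^{o(1)} .
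\end{equation}

\begin{theorem}\label{thm:good}
Every $\Lambda=\Lambda(C^1,\ldots,C^L)$ is a lattice. For any primes satisfying
\eqref{eq:q}, the codes can be chosen so that these lattices are simultaneously
good for MSE quantization and Poltyrev-good under multistage decoding, and so
that, for large $N$,
\begin{equation}\label{eq:quantitative}
 2\pi eG(\Lambda)\le1+N^{-1/7},\qquad
 \sigma(\Lambda)=(1+o(1))\frac{|q|}{\log N}.
\end{equation}
\end{theorem}

The proof is in the Appendix. It consists of the next two lemmas, which will also
be used in Section~\ref{sec:CF}.

\begin{lemma}\label{lem:code}
There is an absolute constant $\kappa$ with the following property. Let
$\Gamma=\Lambda(D^1,\ldots,D^L)$, $1\le s\le|q|$, $\rho\defeq|q|/s$, and $t>0$.
Then there are linear codes $C^l\supseteq D^l$ for which
$\Lambda=\Lambda(C^1,\ldots,C^L)$ and the set \eqref{eq:S} satisfy
\begin{align}
 \log\Vol(\Lambda)&\le\frac\nu2\log(2\pi es^2)+\kappa Ne^{-s^2}+2Lt+d\log|q|,
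 \label{eq:vol}\\
 \Pp(\sZ_s\notin\cS)&\le Le^{-t}+L\exp\Bigl(-\frac{t^2}{\kappa N\rho^4}\Bigr).
 \label{eq:err}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:quant}
Let $\Lambda\subset\KK^N$ be any lattice containing $q\cR^N$, and let $\sU$ be
uniform on $\cV_\Lambda$.
\begin{enumerate}
\item[(a)] For $\tau\ge0$, each of the events
$\|\sU\|^2\ge\nu\sigma^2(\Lambda)+\tau$ and
$\|\sU\|^2\le\nu\sigma^2(\Lambda)-\tau$ has probability at most
$\exp(-2\tau^2/(N|q|^4))$.
\item[(b)] Suppose that $\Vol(\Lambda)\le(2\pi es^2)^{\nu/2}e^{\nu\delta}$ with
$\delta\ge0$. Suppose also that some measurable set $\cS'$ has pairwise disjoint
translates by $\Lambda$ and satisfies $\Pp(\sZ_s\in\cS')\ge3/4$. Then, with
$\beta\defeq3/\sqrt\nu$,
\begin{equation}\label{eq:quant}
 \Vol(\Lambda)^{2/\nu}\ge2\pi es^2e^{-2\beta},\qquad
 \sigma^2(\Lambda)\le(1+\beta)s^2+|q|^2\sqrt{\delta+\beta}.
\end{equation}
\end{enumerate}
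\end{lemma}

\begin{remark}
Condition \eqref{eq:q} includes the choice $q=\Theta(N^{3/2})$ of \cite{HNT14}.
It also allows the first $L$ rational primes, with $L$ the least integer for
which their product reaches $\log^2N$. By Chebyshev's estimates for the primes,
every field then has $O(\log\log N)$ elements.
\end{remark}

\begin{remark}
Poltyrev-goodness alone does not imply goodness for quantization. The direct sum
of $N\ZZ$ and a Poltyrev-good lattice of unit volume in $\mathbb{R}^N$ is still
Poltyrev-good, yet its normalized second moment tends to infinity. The period $q$
in Lemma~\ref{lem:quant} is what excludes such examples.
\end{remark}

\section{Lattice-Based Multistage Compute-and-Forward}\label{sec:CF}

\subsection{Main Result}
The coarse lattice will be a direct sum of $n$ copies of a lattice of length $B$
from Theorem~\ref{thm:good}. The reader may take $n=1$; the purpose of allowing
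larger $n$ is explained in Remark~\ref{rem:metric}.

\begin{theorem}\label{thm:CF}
Fix $P>0$ and $R>0$. For each large $B$, take primes satisfying \eqref{eq:q} with
$B$ in place of $N$, take any integer $n\ge1$, and put $N=nB$. There are product
construction lattices $\Lambda_c\subseteq\Lambda_f\subseteq\cR^N$ over these
primes whose dithered nested lattice code has rate at least $R-o(1)$ as
$B\to\infty$ and has the following property. For every fixed $K$, $\bh_m$, and
$\ba_m$ with $R(\bh_m,\ba_m)>R$, multistage decoding at relay $m$ recovers
\eqref{eq:functions} with error probability tending to zero, uniformly in the
messages.

In particular, $R(\bh_m,\ba_m)$ is achievable at relay $m$ under multistage
decoding.
\end{theorem}

The code does not depend on the channel or on the coefficients. Hence one code
serves any finite set of relays at any rate below $\min_mR(\bh_m,\ba_m)$. The
choices $\bh=\ba=1$ and $\bh=\ba=[1,1]^T$ in \eqref{eq:NG} give the rates of
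\cite{EZ04} and \cite{WNPS10}.

\begin{corollary}
Under multistage decoding, these codes achieve $\frac12\log(1+P)$ on the real
AWGN channel and $\frac12\log^+(\frac12+P)$ in the multiple access phase of the
real two-way relay channel.
\end{corollary}

\subsection{Proof of the Main Result}
All limits are taken as $B\to\infty$. We put $\varepsilon\defeq B^{-1/7}$ and
drop the index $m$.

\emph{The lattices.} Let $\Lambda_c=\Lambda(C_c^1,\ldots,C_c^L)$ be the direct
sum of $n$ copies of the lattice of length $B$ in Theorem~\ref{thm:good}. Its
Voronoi region is a Cartesian power, so it has the same second moment $\sigma^2$
and the same $G$ as one copy. By \eqref{eq:quantitative},
$\sigma\sim|q|/\log B\ge\log B$ and $2\pi eG(\Lambda_c)\le e^\varepsilon$, that
is,
\begin{equation}\label{eq:Vc}
 \Vol(\Lambda_c)\ge(2\pi e\sigma^2)^{\nu/2}e^{-\nu\varepsilon/2}.
\end{equation}
Apply Lemma~\ref{lem:code} with $\Gamma=\Lambda_c$, $s=\sigma e^{-R/d}$, and
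$t=NB^{-1/20}$, and call the result $\Lambda_f=\Lambda(C_f^1,\ldots,C_f^L)$. Here
$s\to\infty$, $s\le|q|$, and $\rho=O(\log B)$, while $L$ and $\log|q|$ are
$B^{o(1)}$. Therefore $t^2/(\kappa N\rho^4)=NB^{-1/10-o(1)}$, and for large $B$,
\begin{equation}\label{eq:Vf}
 \log\Vol(\Lambda_f)\le\frac\nu2\log(2\pi es^2)+o(N),\qquad
 \Pp(\sZ_s\notin\cS)\le\exp(-NB^{-1/9}).
\end{equation}
Identify $C_f^l/C_c^l$ linearly with the message space $\FF_l^{N_l}$. By
\eqref{eq:crt}, $\Lambda_f/\Lambda_c$ is the product of these spaces. By
\eqref{eq:Vc} and \eqref{eq:Vf}, the rate is
\[
 \frac1N\log\frac{\Vol(\Lambda_c)}{\Vol(\Lambda_f)}
 \ge\frac d2\log\frac{\sigma^2}{s^2}-o(1)=R-o(1).
\]

\emph{Encoding.} Source $k$ takes a point $\bl_k\in\Lambda_f$ in the coset given
by its message and forms
\[
 \tilde\bx_k\defeq(\bl_k-\bv_k)\bmod\Lambda_c .
\]
The dithers $\bv_k$ are independent, uniform on $\cV_{\Lambda_c}$, and known to
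the relay. For any messages, the $\tilde\bx_k$ are then independent and uniform
on $\cV_{\Lambda_c}$. Let $\mathcal{B}$ be the ball
$\|\bx\|^2\le(1+\varepsilon)\nu\sigma^2$, and define $\gamma>0$ by
$\gamma^2\defeq P/((1+\varepsilon)d\sigma^2)$. The source transmits
$\bx_k=\gamma\tilde\bx_k$ if $\tilde\bx_k\in\mathcal{B}$ and $\bx_k=\mathbf0$
otherwise, so the power constraint always holds. By Lemma~\ref{lem:quant}(a),
\begin{equation}\label{eq:power}
 \Pp(\tilde\bx_k\notin\mathcal{B})\le
 \exp\bigl(-2N\varepsilon^2\sigma^4/|q|^4\bigr)
 =\exp\bigl(-NB^{-2/7-o(1)}\bigr)\to0 .
\end{equation}

\emph{Decoding.} Let $\alpha$ be as in \eqref{eq:mmse}, and put
\[
 s_0^2\defeq\frac{|\alpha|^2}{d\gamma^2}+\sigma^2\|\alpha\bh-\ba\|^2
 \le(1+\varepsilon)\sigma^2e^{-2R(\bh,\ba)/d}.
\]
Since $R(\bh,\ba)>R$, we have $s_0<s$ for large $B$. The relay draws an
independent Gaussian vector $\bz'$ of variance $s^2-s_0^2$ per real coordinate.
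When all $\tilde\bx_k\in\mathcal{B}$, it obtains
\begin{equation}
 \frac\alpha\gamma\by+\sum_ka_k\bv_k+\bz'
 =\sum_ka_k(\tilde\bx_k+\bv_k)+\bz_{eq},\qquad
 \bz_{eq}\defeq\frac\alpha\gamma\bz+\sum_k(\alpha h_k-a_k)\tilde\bx_k+\bz'.
\end{equation}
Both lattices are $\cR$-modules. So $\sum_ka_k(\tilde\bx_k+\bv_k)$ is a point of
$\Lambda_f$ congruent to $\sum_ka_k\bl_k$ modulo $\Lambda_c$, and its class in
$C_f^l/C_c^l$ is the function $\bu^l$ of \eqref{eq:functions}. The relay runs the
stages \eqref{eq:stage} with $\Gamma=\Lambda_c$, and stage $l$ returns $\bu^l$
for every $l$ if $\bz_{eq}\in\cS$.

\emph{Error probability.} On $\mathcal{B}$, the bound \eqref{eq:Vc} gives
\[
 g_\sigma(\bx)\ge(2\pi e\sigma^2)^{-\nu/2}e^{-\nu\varepsilon/2}
 \ge\frac{e^{-\nu\varepsilon}}{\Vol(\Lambda_c)} .
\]
Thus the density of each $\tilde\bx_k$ is at most $e^{\nu\varepsilon}g_\sigma$ on
$\mathcal{B}$. If the $\tilde\bx_k$ were independent with density $g_\sigma$,
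then $\bz_{eq}$ would be distributed exactly as $\sZ_s$. Hence, by \eqref{eq:Vf},
\[
 \Pp(\bz_{eq}\notin\cS\text{ and all }\tilde\bx_k\in\mathcal{B})
 \le e^{K\nu\varepsilon}\,\Pp(\sZ_s\notin\cS)
 \le\exp\bigl(KdNB^{-1/7}-NB^{-1/9}\bigr)\to0 .
\]
Together with \eqref{eq:power}, this proves the first assertion. The second
follows by letting $R$ increase slowly to $R(\bh,\ba)$; it is trivial if
$R(\bh,\ba)=0$. \hfill$\square$

\begin{remark}\label{rem:metric}
Stage $l$ searches only the code $C_f^l$, over the field $\FF_l$, and its metric
involves no other fine code. Because $\Lambda_c$ is a direct sum, this metric is
a product over $n$ blocks of $B$ symbols, and $B$ may grow arbitrarily slowly
compared with $N$. Unlike the metric in Theorem~\ref{thm:good}, it is not claimed
to be a product over single symbols. For uniform messages and finitely many
relays, averaging shows that the dithers and $\bz'$ can be replaced by fixed
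vectors.
\end{remark}

\section{Conclusions}\label{sec:conclude}
The goodness theorem and the computation rate theorem for the product
construction have been derived from one random coding lemma and one deterministic
lemma. The deterministic lemma uses nothing about the lattice except its volume,
its error probability, and its period. It therefore applies equally to any other
Construction A or multilevel lattice for which $\delta+\nu^{-1/2}$ is small
compared with $(s/|q|)^4$. The component codes used here are random, and
efficient algorithms for the individual stages have not been addressed.

\appendices
\section{Proof of Theorem~\ref{thm:good}}

\subsection{The Lattice Property}
The set $\Lambda(C^1,\ldots,C^L)$ is the preimage of the submodule
$C^1\times\cdots\times C^L$ under the reduction map. It is therefore an
$\cR$-module lying between $q\cR^N$ and $\cR^N$, and hence a lattice of full
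rank. By \eqref{eq:crt},
\begin{equation}\label{eq:index}
 \Vol(\Lambda(C^1,\ldots,C^L))=V_0^N\prod_{l=1}^L|\FF_l^N/C^l| .
\end{equation}

\subsection{Existence of Decodable Lattices (Lemma~\ref{lem:code})}
The functions $f_l$ are positive, continuous, and periodic. Define
\[
 \iota_l(\bz)\defeq\log\frac{f_{l-1}(\bz)}{f_l(\bz)}\ge0,\qquad
 H_l\defeq\EE\,\iota_l(\sZ_s),\qquad
 r_l\defeq\Bigl\lceil\frac{H_l+2t}{\log p_l}\Bigr\rceil .
\]
Let $C^l/D^l$ be the kernel of a uniformly random linear map from $\FF_l^N/D^l$
to $\FF_l^{r_l}$. We show that \eqref{eq:vol} holds for every choice of these
maps and that \eqref{eq:err} holds on average, which suffices.

\emph{Volume.} Poisson summation gives, for $u\in\KK$,
\[
 V_0\sum_{\lambda\in\cR}g_s(u+\lambda)
 =\sum_{y\in\cR^\vee}e^{-2\pi^2s^2|y|^2}\cos\bigl(2\pi\,\mathrm{Re}(\bar yu)\bigr)
 \le1+\kappa e^{-s^2}.
\]
The inequality holds for $\kappa\ge\sum_{y\in\cR^\vee}e^{-|y|^2}$, because
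$2\pi^2s^2|y|^2\ge s^2+|y|^2$ when $s,|y|\ge1$. Thus
$\log f_0\le\kappa Ne^{-s^2}-N\log V_0$. Also $f_L\ge g_s$, so the telescoping
sum satisfies
\[
 \sum_{l=1}^LH_l=\EE\log f_0(\sZ_s)-\EE\log f_L(\sZ_s)
 \le\kappa Ne^{-s^2}-N\log V_0+\frac\nu2\log(2\pi es^2).
\]
Since $\log|\FF_l^N/C^l|\le r_l\log p_l\le H_l+2t+\log p_l$, the bound
\eqref{eq:vol} follows from \eqref{eq:index}.

\emph{Error probability.} Fix $l$, and fix $\bz$ with $\iota_l(\bz)\le H_l+t$. By
\eqref{eq:split}, at most $e^{\iota_l(\bz)}\le e^{H_l+t}$ classes $\bxi$ satisfy
$f_l(\bz+\bxi)\ge f_l(\bz)$. Each nonzero class lies in the kernel with
probability $p_l^{-r_l}\le e^{-H_l-2t}$. So the condition at level $l$ in
\eqref{eq:S} fails for this $\bz$ with probability at most $e^{-t}$.

It remains to bound $\Pp(\iota_l(\sZ_s)>H_l+t)$. Let
$w(u)\defeq\sum_{\lambda\in q\cR}g_s(u+\lambda)$ for $u\in\KK$. Since $\rho\ge1$
and the covering radius of $\cR$ is less than $1$,
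\[
 e^{-\rho^2/2}\le(2\pi s^2)^{d/2}w(u)
 =\sum_{\lambda\in\cR}e^{-\rho^2|u/q+\lambda|^2/2}
 \le\kappa_0\defeq\sup_{u'\in\KK}\sum_{\lambda\in\cR}e^{-|u'+\lambda|^2/2}<\infty .
\]
For every $j$ we have $q\cR^N\subseteq\Gamma_j$, and so
\[
 f_j(\bz)=\sum_{\bl\in\Gamma_j/q\cR^N}\ \prod_{i=1}^Nw(z_i+\lambda_i).
\]
Changing one coordinate of $\bz$ changes each term, and hence the sum, by a
factor of at most $\kappa_0e^{\rho^2/2}$. It therefore changes $\iota_l$ by at
most $\rho^2+2\log\kappa_0\le\kappa_1\rho^2$, where
$\kappa_1\defeq1+2\log\kappa_0$. By \eqref{eq:mcd},
\[
 \Pp\bigl(\iota_l(\sZ_s)>H_l+t\bigr)\le\exp\bigl(-2t^2/(\kappa_1^2N\rho^4)\bigr).
\]
Taking $\kappa\ge\kappa_1^2/2$ and summing over $l$ gives \eqref{eq:err}.
\hfill$\square$

\subsection{From Decoding to Quantization (Lemma~\ref{lem:quant})}
(a) Let $\sX_1,\ldots,\sX_N$ be independent and uniform on the Voronoi region of
$q\cR$. Since $q\cR^N\subseteq\Lambda$, the vector $\sU=\sX\bmod\Lambda$ is
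uniform on $\cV_\Lambda$, and
\[
 \|\sU\|^2=\min_{\bl\in\Lambda}\sum_{i=1}^N\mathrm{dist}(\sX_i-\lambda_i,\,q\cR)^2 .
\]
Every summand lies in $[0,|q|^2]$. Changing one $\sX_i$ thus changes $\|\sU\|^2$
by at most $|q|^2$, and \eqref{eq:mcd} applies.

(b) Let $\cT$ be the part of $\cS'$ in the shell
$(1-\beta)\nu s^2\le\|\bz\|^2\le(1+\beta)\nu s^2$. The variable $\|\sZ_s\|^2/s^2$
has mean $\nu$ and variance $2\nu$, so Chebyshev's inequality gives
$\Pp(\sZ_s\in\cT)\ge\frac34-\frac29>\frac12$. On the shell,
$g_s\le(2\pi es^2)^{-\nu/2}e^{\nu\beta/2}$. As $e^{\nu\beta/2}\ge2$, the Lebesgue
measure of $\cT$ satisfies
\[
 |\cT|\ge(2\pi es^2)^{\nu/2}e^{-\nu\beta}.
\]
The translates of $\cT$ are disjoint. Reduction modulo $\Lambda$ therefore maps
$\cT$ injectively into $\cV_\Lambda$, preserving measure and not increasing
norms. This shows that $\Vol(\Lambda)\ge|\cT|$, which is the first bound in
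\eqref{eq:quant}, and that
\[
 \Pp\bigl(\|\sU\|^2\le(1+\beta)\nu s^2\bigr)\ge\frac{|\cT|}{\Vol(\Lambda)}
 \ge e^{-\nu(\delta+\beta)} .
\]
Put $\tau\defeq\nu\sigma^2(\Lambda)-(1+\beta)\nu s^2$. If $\tau\le0$, the second
bound in \eqref{eq:quant} holds. Otherwise, part (a) bounds the same probability
above by $\exp(-2\tau^2/(N|q|^4))$. Hence
$2\tau^2\le N\nu|q|^4(\delta+\beta)$, and so
$\tau\le\nu|q|^2\sqrt{\delta+\beta}$, as required. \hfill$\square$

\subsection{Existence of Simultaneously-Good Lattices}
Apply Lemma~\ref{lem:code} with $\Gamma=q\cR^N$, $s=|q|/\log N$, and
$t=N^{2/3}$. By \eqref{eq:q}, $s\ge\log N$, $\rho=\log N$, and $L=N^{o(1)}$. We
obtain a lattice $\Lambda$ with
\begin{equation}\label{eq:final}
 \Vol(\Lambda)\le(2\pi es^2)^{\nu/2}e^{\nu\delta},\qquad
 \delta=N^{-1/3+o(1)},\qquad\Pp(\sZ_s\notin\cS)\to0 .
\end{equation}
Let $\cS'\defeq\{\bz\in\cS:|z_i|<|q|/2\text{ for all }i\}$. For $\bz\in\cS'$, the
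$L$ stages find $\bx$ modulo $q\cR^N$, and the final rounding then finds $\bx$.
The Gaussian tail bound gives
\[
 \Pp(\sZ_s\notin\cS')\le\Pp(\sZ_s\notin\cS)+2Ne^{-(\log N)^2/8}\to0 .
\]
For fixed $\mu>1$, \eqref{eq:final} shows that
$\eta^2=\Vol(\Lambda)^{2/\nu}/(2\pi e\mu)$ is less than $s^2$ for large $N$. The
receiver can add independent Gaussian noise to bring the variance up to $s^2$.
(The event that the total noise lies in $\cS'$ does not involve $\bx$, so a
suitable fixed vector does as well.) Hence the sequence is Poltyrev-good under
multistage decoding.

The decoder maps all of $\bx+\cS'$ to $\bx$, for every $\bx\in\Lambda$, so these
translates are disjoint. Lemma~\ref{lem:quant}(b) now gives
\[
 \frac{\sigma^2(\Lambda)}{s^2}\le1+\beta+(\log N)^2\sqrt{\delta+\beta}
 =1+N^{-1/6+o(1)},\qquad
 \frac{\Vol(\Lambda)^{2/\nu}}{2\pi es^2}\ge1-O(N^{-1/2}).
\]
Dividing, $1\le2\pi eG(\Lambda)\le1+N^{-1/7}$ for large $N$, so the sequence is
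good for MSE quantization. Finally,
$\sigma^2(\Lambda)\ge\Vol(\Lambda)^{2/\nu}/(2\pi e)$ and the same two bounds give
$\sigma(\Lambda)\sim s$, which completes \eqref{eq:quantitative}.
\hfill$\square$

\end{document}
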